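# A gauge-free proof of Rivière's regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivière proved that $W^{1,2}$ solutions of $-\Delta u=\Omega\cdot\nabla u$ on a disc are continuous whenever $\Omega\in L^2$ is antisymmetric. We give a short, self-contained proof that uses no Coulomb gauge, no Hardy or BMO spaces, no $L^p$ elliptic theory and no decay iteration. Antisymmetry enters through a pointwise identity for $AA^T$, where $A$ is the matrix in Rivière's conservation law. Averaging this identity over circles shows that $A$ is almost orthogonal. Averaging the conservation law over circles then shows that $u$ is continuous.

## 1. Introduction

Let $D\subset\mathbb R^2$ be the open unit disc. An element $\Omega\in L^2(D,so(m)\otimes\mathbb R^2)$ is a pair $(\Omega_1,\Omega_2)$ of antisymmetric $m\times m$ matrices with entries in $L^2(D)$. We write $\Omega\cdot\nabla u=\Omega_1\partial_1u+\Omega_2\partial_2u$.

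**Theorem 1** (Rivière [R1, Theorem I.1]). *Let $m\in\mathbb N$ and $\Omega\in L^2(D,so(m)\otimes\mathbb R^2)$. Every weak solution $u\in W^{1,2}(D,\mathbb R^m)$ of*

$$-\Delta u=\Omega\cdot\nabla u \tag{1}$$

*is continuous in $D$.*

As shown in [R1], this theorem contains Hélein's continuity theorem for weakly harmonic maps from surfaces [H]. It also settles Heinz's conjecture on the equation of prescribed bounded mean curvature.

### Previous proofs

Rivière's proof has three stages.

1. Uhlenbeck's continuity method [U] produces a Coulomb gauge, that is, a map $P\in W^{1,2}(D,SO(m))$ for which $P^{-1}\nabla P+P^{-1}\Omega P$ is divergence free.
2. A coupled elliptic system built from $P$ is solved by means of Wente's inequality [W, BC]. This gives matrices $A,B$ with $\nabla A-A\Omega=\nabla^\perp B$ and $A,A^{-1}\in L^\infty$.
3. Equation (1) becomes the conservation law $\operatorname{div}(A\nabla u+B\nabla^\perp u)=0$, and the Hardy space theorem of [CLMS] gives continuity.

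Rivière and Struwe [RS] showed how to work with $P$ alone. They use a Hodge decomposition, Hardy–BMO duality, and a Morrey decay iteration for $\nabla u$ in $L^p$ with $p<2$.

Schikorra [S], following Hélein's moving frame method, constructed $P$ by minimizing an energy over $W^{1,2}(D,SO(m))$. He also pointed out that the special case of Hardy–BMO duality needed in [RS] has more elementary proofs. His construction followed by the argument of [RS] is the simplest earlier proof that I know.

Every earlier proof known to me begins by constructing a gauge, as does the recent higher-dimensional work of Bayer [B]. Di Fratta [DF] has a gauge-free regularity argument, but his result for general $\Omega$ assumes that $u$ is bounded and that $\operatorname{div}\Omega\in L^q$ for some $q>1$. It therefore does not cover Theorem 1.

### What is new

The first new point is that $A$ and $B$ can be constructed directly, with no gauge. Suppose that $\nabla A-A\Omega=\nabla^\perp B$. When we differentiate $AA^T$, the potential cancels, because $\Omega+\Omega^T=0$:

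$$\nabla(AA^T)=(\nabla^\perp B)A^T+A(\nabla^\perp B)^T .$$

This identity bounds $AA^T-I$ uniformly, and so controls $A$ and $A^{-1}$ at once. It survives when $\Omega$ is multiplied by a scalar cutoff, which makes existence easy. This replaces stages 1 and 2.

Second, continuity follows from the vanishing of the flux of the conservation law through circles. This replaces stage 3 and the decay iteration. It yields the following explicit form of Theorem 1, with constants independent of $m$.

**Theorem 2** (approximate mean value property). *Let $u,\Omega$ be as in Theorem 1, and let $x$ be a Lebesgue point of $u$. If $U\subset D$ is a disc centred at $x$ and $\|\Omega\|_{L^2(U)}\le\frac12$, then*

$$\Big|u(x)-\frac1{|U|}\int_Uu\Big|\le\|\Omega\|_{L^2(U)}\,\|\nabla u\|_{L^2(U)} .$$

Sections 2–4 contain the complete proofs. We use basic facts about Sobolev functions, including Rellich's theorem, and the Newtonian potential. The only other input is Schauder's fixed point theorem [GT, Corollary 11.2]: *a continuous map of a Banach space into itself with relatively compact image has a fixed point.* No compensation result is quoted, not even Wente's inequality.

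Several ideas are borrowed. The equation for $A,B$ and the conservation law are Rivière's [R1]. Subtracting a constant on each circle, as in Lemma 3(b), is the device behind Wente's inequality [W, BC]. For a different system, Rivière [R2] estimated a quantity of the form $|A^Te|^2$, using the maximum principle after a change of gauge.

## 2. Two elementary lemmas

We write $D_r(x)$ for a disc and $C_r(x)$ for its boundary circle. The symbols $\langle f\rangle_E$ and $\|f\|_E$ denote the average and the $L^2$ norm of $f$ on $E$. They refer to arc length if $E$ is a circle, and to area otherwise. We use $|\cdot|$ for the Euclidean (Hilbert–Schmidt) norm and $|\cdot|_{\rm op}$ for the operator norm.

Put $z^\perp=(-z_2,z_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. On a circle with outer unit normal $\nu$ and unit tangent $\tau=\nu^\perp$, we have

$$\nu\cdot\nabla^\perp f=-\partial_\tau f .$$

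In the first lemma, functions may be vector or matrix valued, and products may be scalar products or matrix–vector products.

**Lemma 3.** *Fix $x$, and write $D_R=D_R(x)$ and $C_r=C_r(x)$.*

*(a) If $f\in W^{1,1}(D_R)$ and $x$ is a Lebesgue point of $f$, then*

$$|f(x)-\langle f\rangle_{D_R}|\le\int_0^R|\langle\partial_\nu f\rangle_{C_r}|\,dr .$$

*(b) If $f,g\in W^{1,2}(D_R)$ and $h\in L^2(D_R)$, then for a.e. $r<R$ and a.e. $p\in C_r$,*

$$|\langle (f-f(p))\,h\rangle_{C_r}|\le\tfrac12\|\nabla f\|_{C_r}\|h\|_{C_r},\qquad
|\langle f\,\partial_\tau g\rangle_{C_r}|\le\tfrac12\|\nabla f\|_{C_r}\|\partial_\tau g\|_{C_r}.$$

*Proof.* (a) The function $r\mapsto\langle f\rangle_{C_r}$ is locally absolutely continuous on $(0,R)$, with derivative $\langle\partial_\nu f\rangle_{C_r}$. So any two circle averages differ by at most the stated integral. Disc averages are weighted averages of circle averages, so the same bound holds for $|\langle f\rangle_{D_\rho}-\langle f\rangle_{D_R}|$. Let $\rho\to0$.

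(b) For a.e. $r$, the functions $f$ and $g$ are absolutely continuous on $C_r$. Two points of $C_r$ are joined by two complementary arcs, so $|f-f(p)|\le\frac12\int_{C_r}|\nabla f|$ on $C_r$. By Cauchy–Schwarz,

$$|\langle (f-f(p))\,h\rangle_{C_r}|\le\frac1{4\pi r}\int_{C_r}|\nabla f|\int_{C_r}|h|\le\tfrac12\|\nabla f\|_{C_r}\|h\|_{C_r}.$$

For the second inequality take $h=\partial_\tau g$, which has average zero. ∎

The second lemma is the $L^2$ Helmholtz decomposition in the plane.

**Lemma 4.** *Let $U$ be a disc, and extend each $F\in L^2(U,\mathbb R^2)$ by zero. There are $\alpha[F],\beta[F]\in W^{1,2}_{\rm loc}(\mathbb R^2)$, linear in $F$, such that $\alpha[F]\to0$ at infinity and*

$$F=\nabla\alpha[F]-\nabla^\perp\beta[F],\qquad
\|\nabla\alpha[F]\|_{\mathbb R^2}^2+\|\nabla\beta[F]\|_{\mathbb R^2}^2=\|F\|_U^2. \tag{2}$$

*The operator $F\mapsto\alpha[F]|_U$ is compact from $L^2(U,\mathbb R^2)$ to $L^2(U)$.*

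*Proof.* With $K(z)=z/(2\pi|z|^2)$, set

$$\alpha(x)=\int_UK(x-y)\cdot F(y)\,dy,\qquad \beta(x)=-\int_UK(x-y)^\perp\cdot F(y)\,dy .$$

Clearly $\alpha\to0$ at infinity. Since $K\in L^1_{\rm loc}$, Young's inequality shows that both operators are bounded from $L^2(U)$ to $L^2$ of any disc.

Suppose first that $F\in C_c^\infty(U,\mathbb R^2)$, and let $N=\frac1{2\pi}\log|\cdot|*F$. Then $\alpha=\partial_1N_1+\partial_2N_2$ and $\beta=\partial_2N_1-\partial_1N_2$, so $\nabla\alpha-\nabla^\perp\beta=\Delta N=F$. The cross term $\nabla\alpha\cdot\nabla^\perp\beta=\operatorname{div}(\alpha\nabla^\perp\beta)$ has integral zero, because $\alpha\nabla^\perp\beta=O(|x|^{-3})$. This proves (2) for such $F$, and the general case follows by density. Compactness follows from (2) and Rellich's theorem. ∎

We apply $\alpha$ and $\beta$ entry by entry to vectors and matrices of vector fields.

## 3. The matrices $A$ and $B$

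**Proposition 5.** *Let $U$ be a disc and let $\Omega\in L^2(U,so(m)\otimes\mathbb R^2)$, extended by zero, satisfy $\varepsilon:=\|\Omega\|_U\le\frac12$. Then there are $A,B\in W^{1,2}_{\rm loc}(\mathbb R^2,\mathbb R^{m\times m})$, with $A\to I$ at infinity, such that*

$$\nabla A-\nabla^\perp B=A\Omega, \tag{3}$$

$$|AA^T-I|_{\rm op}\le2\varepsilon^2\quad\text{a.e.}, \tag{4}$$

$$\|\nabla A\|_{\mathbb R^2}^2+\|\nabla B\|_{\mathbb R^2}^2\le2\varepsilon^2. \tag{5}$$

*In particular, $|A|_{\rm op}\le\sqrt2$ and $|A^{-1}|_{\rm op}\le\sqrt2$ a.e.*

*Proof.* **Step 1: solve a truncated equation.** For a matrix $M$, put $\lambda(M)=2/\max(2,|M|_{\rm op})$. Then $|\lambda(M)M|_{\rm op}\le2$, and $\lambda(M)=1$ if $|M|_{\rm op}\le2$. Define a map of $L^2(U,\mathbb R^{m\times m})$ into itself by

$$\Phi(A)=I+\alpha[\lambda(A)A\Omega].$$

We have $|\lambda(A)A\Omega|\le2|\Omega|$ for every $A$. Hence $\Phi$ is continuous by dominated convergence, and its image is relatively compact by Lemma 4. By Schauder's theorem it has a fixed point $A$.

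Extend $A$ to $\mathbb R^2$ by the formula $A=I+\alpha[\lambda(A)A\Omega]$, and put $B=\beta[\lambda(A)A\Omega]$. Then $A\to I$ at infinity, and

$$\nabla A-\nabla^\perp B=\lambda(A)A\Omega. \tag{6}$$

**Step 2: the truncation is inactive.** Fix a unit vector $e\in\mathbb R^m$, and put $a=A^Te$ and $b=B^Te$. By linearity, $a=e+\alpha[F]$ and $b=\beta[F]$, where $F_k=\lambda(A)\Omega_k^Ta$ for $k=1,2$. Since $|F|\le2|\Omega|$, (2) gives

$$\|\nabla a\|_{\mathbb R^2}\|\nabla b\|_{\mathbb R^2}\le\tfrac12\|F\|_U^2\le2\varepsilon^2 .$$

Take the scalar product in $\mathbb R^m$ of the equation $\nabla a-\nabla^\perp b=F$ with $a$. Antisymmetry gives $a\cdot\Omega_k^Ta=0$. Therefore $|a|^2\in W^{1,1}_{\rm loc}(\mathbb R^2)$ satisfies

$$\nabla|a|^2=2\,a\cdot\nabla^\perp b. \tag{7}$$

Let $x$ be a Lebesgue point of $|a|^2$. By (7) and Lemma 3(b), on almost every circle $C_r=C_r(x)$ we have

$$\big|\langle\partial_\nu|a|^2\rangle_{C_r}\big|=2\,|\langle a\cdot\partial_\tau b\rangle_{C_r}|\le\|\nabla a\|_{C_r}\|\nabla b\|_{C_r}.$$

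Apply Lemma 3(a) to $|a|^2$ and let $R\to\infty$. Since $|a|^2\to1$ at infinity, its averages over $D_R(x)$ tend to $1$. Thus

$$\big||a(x)|^2-1\big|\le\int_0^\infty\|\nabla a\|_{C_r}\|\nabla b\|_{C_r}\,dr\le\|\nabla a\|_{\mathbb R^2}\|\nabla b\|_{\mathbb R^2}\le2\varepsilon^2 .$$

Now $|a|^2-1=e\cdot(AA^T-I)e$, and $AA^T-I$ is symmetric. Letting $e$ run through a countable dense set of unit vectors, we obtain (4).

Since $2\varepsilon^2\le\frac12$, the eigenvalues of $AA^T$ lie in $[\frac12,\frac32]$. So $|A|_{\rm op}$ and $|A^{-1}|_{\rm op}$ are at most $\sqrt2$. In particular $\lambda(A)=1$ a.e., and (6) is (3). Finally, by (2), the left side of (5) equals $\|A\Omega\|_U^2\le2\varepsilon^2$. ∎

## 4. Continuity

*Proof of Theorem 2.* Write $U=D_R(x)$, $C_r=C_r(x)$ and $\varepsilon=\|\Omega\|_U$. Take $A,B$ from Proposition 5.

For $\zeta\in C_c^\infty(U)$, the rows of $\zeta A$ are bounded, compactly supported $W^{1,2}$ functions. By mollification and dominated convergence, they are admissible test functions in (1). Together with (3), this gives, in distributions on $U$,

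$$\operatorname{div}(A\nabla u)=(\nabla A-A\Omega)\cdot\nabla u=\nabla^\perp B\cdot\nabla u=-\operatorname{div}(B\nabla^\perp u).$$

The last equality holds for smooth $B$ and $u$, and hence for $W^{1,2}$ functions by density. We have obtained Rivière's conservation law

$$\operatorname{div}(A\nabla u+B\nabla^\perp u)=0. \tag{8}$$

Test (8) with $\zeta(y)=\int_{|y-x|}^R\eta(s)\,ds$, for arbitrary $\eta\in C_c^\infty(0,R)$. It follows that the flux through almost every circle $C_r$ vanishes:

$$\langle A\,\partial_\nu u\rangle_{C_r}=\langle B\,\partial_\tau u\rangle_{C_r}.$$

For a.e. $r$ we can choose $p\in C_r$ such that $|A(p)^{-1}|_{\rm op}\le\sqrt2$ and Lemma 3(b) applies at $p$. Rewrite the flux identity as

$$A(p)\langle\partial_\nu u\rangle_{C_r}=\langle B\,\partial_\tau u\rangle_{C_r}-\langle(A-A(p))\,\partial_\nu u\rangle_{C_r}.$$

Lemma 3(b) gives

$$\begin{aligned}
|\langle\partial_\nu u\rangle_{C_r}|
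&\le\tfrac1{\sqrt2}\big(\|\nabla B\|_{C_r}\|\partial_\tau u\|_{C_r}+\|\nabla A\|_{C_r}\|\partial_\nu u\|_{C_r}\big)\\
&\le\tfrac1{\sqrt2}\big(\|\nabla A\|_{C_r}^2+\|\nabla B\|_{C_r}^2\big)^{1/2}\|\nabla u\|_{C_r}.
\end{aligned}$$

Integrate over $0<r<R$. By Lemma 3(a), Cauchy–Schwarz and (5),

$$|u(x)-\langle u\rangle_U|\le\tfrac1{\sqrt2}\,(2\varepsilon^2)^{1/2}\,\|\nabla u\|_U=\varepsilon\|\nabla u\|_U .\qquad ∎$$

*Proof of Theorem 1.* Put $\omega(R)=\sup_x\|\Omega\|_{D\cap D_R(x)}$. By absolute continuity of the integral, $\omega(R)\to0$ as $R\to0$.

Fix $\rho<1$. For $R<1-\rho$, the function $u_R(x)=\langle u\rangle_{D_R(x)}$ is continuous on $D_\rho(0)$. Once $\omega(R)\le\frac12$, Theorem 2 gives

$$\|u-u_R\|_{L^\infty(D_\rho(0))}\le\omega(R)\,\|\nabla u\|_D .$$

So the continuous functions $u_R$ converge uniformly on $D_\rho(0)$ as $R\to0$, and their limit equals $u$ a.e. Since $\rho<1$ was arbitrary, $u$ has a continuous representative on $D$. ∎

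## 5. Complements

The proof of Theorem 1 is complete. This section recovers two further conclusions of the gauge-theoretic proofs, and shows that Schauder's theorem can be replaced by linear theory.

### 5.1. Rivière's existence theorem for conservation laws

Besides (3) and (5), Theorem I.4 of [R1] asserts that $\|\nabla A^{-1}\|_{L^2}$ and $\|\operatorname{dist}(A,SO(m))\|_{L^\infty}$ are at most $C(m)\varepsilon$. Both bounds follow from Proposition 5.

First, $\nabla A^{-1}=-A^{-1}(\nabla A)A^{-1}$, so $|\nabla A^{-1}|\le2|\nabla A|$.

Next, $\det A\in W^{1,2}_{\rm loc}(\mathbb R^2)$ and $|\det A|\ge2^{-m/2}$. Choose a smooth function $\psi$ with $\psi(t)=\operatorname{sign}t$ for $|t|\ge2^{-m/2}$. By the chain rule, $\psi(\det A)$ has zero gradient and so is constant. Since $A\to I$ at infinity, $\det A>0$ a.e.

In the polar decomposition $A=(AA^T)^{1/2}Q$ we therefore have $Q\in SO(m)$, and

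$$|A-Q|_{\rm op}=|(AA^T)^{1/2}-I|_{\rm op}\le|AA^T-I|_{\rm op}\le2\varepsilon^2 .$$

Thus [R1, Theorem I.4] holds in full, under the explicit condition $\int|\Omega|^2\le\frac14$, for every $m$.

### 5.2. Hölder continuity

*In Theorem 1, $u\in C^{0,\gamma}_{\rm loc}(D)$ for every $0<\gamma<1$.* This known refinement follows from Theorem 2 by the usual comparison with a harmonic function.

Let $D_{2r}(x_0)\subset D$ with $\omega(2r)\le\frac12$. Put $E(s)=\|\nabla u\|_{D_s(x_0)}$ and $c=\langle u\rangle_{D_{2r}(x_0)}$. Apply Theorem 2 on the discs $D_r(x)$ with $x\in D_r(x_0)$, and Poincaré's inequality on $D_{2r}(x_0)$. This gives $|u-c|\le CE(2r)$ on $D_r(x_0)$, where $C$ denotes an absolute constant.

Let $h$ be harmonic in $D_r(x_0)$ with $u-h\in W_0^{1,2}$. By the maximum principle, $|h-c|\le CE(2r)$ as well. Testing (1) with the bounded function $u-h$ gives

$$\|\nabla(u-h)\|^2_{D_r(x_0)}\le C\,\omega(2r)\,E(2r)^2 .$$

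The function $|\nabla h|^2$ is subharmonic, and $\|\nabla h\|_{D_r(x_0)}\le E(r)$. Hence, for $0<\theta<1$,

$$E(\theta r)\le\big(\theta+C\omega(2r)^{1/2}\big)E(2r).$$

Fix $\theta$ with $\theta<(\theta/2)^\gamma$. For all small $r$ we then have $E(\theta r)\le(\theta/2)^\gamma E(2r)$. Iterating gives $E(r)=O(r^\gamma)$, locally uniformly in $x_0$. By Morrey's Dirichlet growth theorem [M, Theorem 3.5.2], this decay implies $u\in C^{0,\gamma}_{\rm loc}(D)$.

### 5.3. A linear substitute for Schauder's theorem

Suppose first that the potential in Proposition 5 is bounded. Then $TA=\alpha[A\Omega]$ is a compact linear operator on $L^2(U,\mathbb R^{m\times m})$. If $A=tI+TA$ with $t\in\{0,1\}$, the argument of Step 2, with $\lambda$ replaced by $1$, gives

$$\big\||a|^2-t\big\|_{L^\infty}\le\tfrac12\|\Omega a\|_U^2<\infty .$$

So $a$ is bounded, the right side is at most $\frac18\|a\|_{L^\infty}^2$, and hence $\|a\|_{L^\infty}^2\le2t$.

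The case $t=0$ shows that $1-T$ is injective. By the Fredholm alternative, $A=I+TA$ has a solution, and the case $t=1$ gives $|A|_{\rm op}\le\sqrt2$.

For general $\Omega$, apply this to $\Omega\,\mathbf 1_{\{|\Omega|\le n\}}$. The resulting matrices are bounded in $L^\infty\cap W^{1,2}(U)$, so a subsequence converges a.e. on $U$. By dominated convergence, the limit satisfies $A=I+\alpha[A\Omega]$ and $|A|_{\rm op}\le\sqrt2$. It is therefore a fixed point of $\Phi$.
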